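\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}

\title{When each continuous operator on an L-space is regular:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abramovich and Wickstead completed a classical result of Kantorovich and Vulikh
as follows. \textbf{Theorem.} \emph{A Dedekind complete Banach lattice $F$ has a
Levi norm if and only if $\cL(E,F)=\cL^r(E,F)$ for every L-space $E$.}

We give a short proof which needs no representation theory, no reduction to
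disjoint sets and no preliminary study of sequences. In place of disjoint sets we
use sets whose finite sums are at most twice the corresponding finite suprema.
One application of Zorn's lemma produces such a set, and one operator shows that
it is order bounded.
\end{abstract}

\section{Introduction}

For Banach lattices $E$ and $F$, let $\cL(E,F)$ denote the space of continuous
operators from $E$ to $F$, and let $\cL^r(E,F)$ denote its subspace of regular
operators, that is, of differences of positive operators. This note is about a
classical case in which the two spaces coincide.

\begin{theorem}\label{KV}
If $E$ is an L-space and the Banach lattice $F$ has a Levi norm, then
\[
\cL(E,F)=\cL^r(E,F). \tag{$\star$}
\]
\end{theorem}

Kantorovich and Vulikh \cite{KV} proved this for KB-spaces $F$, and the general
form was observed by Synnatzschke \cite{S}. The main result of Abramovich and
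Wickstead \cite[Theorem 3.5]{AW} is the converse: a Dedekind complete $F$ which
satisfies $(\star)$ for all L-spaces $E$ has a Levi norm. Our purpose is to give a
simpler proof of their result, which appears below as Theorem~\ref{main}.

\begin{definition}
A Banach lattice $F$ has a \emph{Levi norm} if $\sup A$ exists for each nonempty
subset $A$ of $F_+$ which is upward directed and norm bounded.
\end{definition}

Such lattices are also called monotonically complete. They are always Dedekind
complete, and the converse of Theorem~\ref{KV} is false if Dedekind completeness
is not assumed \cite[Remark 3.2]{AW}.

The proof in \cite{AW} has three stages. First, the Levi property is shown to be
testable on disjoint sets. This builds on work of Abramovich \cite{A} and passes
through the universal completion, represented as a space $C_\infty(Q)$. Second, an
operator made from Fourier coefficients yields the Levi property for sequences.
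Third, that property and a theorem of Amemiya \cite{Am} are used to sum and to
estimate a series which defines an operator on the $L_1$-space of a Cantor cube.

The first stage has recently been simplified by Bilokopytov \cite{B}. His
Proposition~2.7 is the closest relative of our Lemma~\ref{select} that we know. It
also combines Zorn's lemma with the projection onto the band generated by the
positive part of a difference. However, it starts from a set which is already known
to have a supremum, and it produces a disjoint set.

We do not use the test on disjoint sets in any form. The operator of \cite{AW} only
needs a set whose finite sums are norm bounded, and once disjointness is given up a
suitable set can be selected directly, inside $F$. This selection,
Lemma~\ref{select}, is the new step. Its rule, to keep an element only where it is
more than twice what has been obtained so far, is a lattice version of the stopping
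time rule familiar from sparse domination in harmonic analysis (see, for example,
\cite{HL}). The operator itself is taken from \cite{AW}. We define it by finite sums
and extend it by continuity, which removes the need for the sequential case and for
Amemiya's theorem.

All spaces are real. An L-space is a Banach lattice whose norm is additive on the
positive cone. For other terminology and for elementary facts we refer to
\cite{MN}. The classical implication uses the Riesz--Kantorovich theorem
\cite[Theorem 1.3.2]{MN}: \emph{if $F$ is Dedekind complete, then every order
bounded operator from $E$ to $F$ is regular, and $\cL^r(E,F)$ is a Dedekind
complete vector lattice.} The proof of Theorem~\ref{main} is contained in
Sections~2 and~3. Section~4 gives a second application of the same operator.

\section{Some vector lattice preliminaries}

In a Dedekind complete vector lattice every band is a projection band. If $P$ is
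the projection onto the band generated by $z^+$, then $0\le P\le I$, and $Pz=z^+$
because $z^-$ is disjoint from $z^+$. Nothing more about band projections will be
needed.

\begin{definition}
A set $U$ of positive elements of a vector lattice is \emph{lacunary} if
\[
\sum_{u\in\sigma}u\ \le\ 2\bigvee_{u\in\sigma}u
\qquad\text{for every finite }\sigma\subseteq U.
\]
For empty $\sigma$ both sides are taken to be $0$.
\end{definition}

Disjoint sets are lacunary, and so is the subset $\{1,2,4,8,\dots\}$ of
$\mathbb R$.

\begin{lemma}\label{select}
Let $F$ be a Dedekind complete vector lattice, and let $D$ be a nonempty subset of
$F_+$ such that $[0,x]\subseteq D$ for each $x\in D$. Then there is a nonempty
lacunary set $U\subseteq D$ such that $2w$ is an upper bound for $D$ whenever $w$
is an upper bound for $U$.
\end{lemma}

\begin{proof}
Being lacunary is a condition on finite subsets, so by Zorn's lemma $D$ has a
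maximal lacunary subset $U$. It is nonempty because $\{0\}$ is lacunary. Let $w$ be
an upper bound for $U$ and let $x\in D$. Let $P$ be the projection onto the band
generated by $(x-2w)^+$, and put $v=Px$. Then $v\in[0,x]\subseteq D$ and
\begin{equation}\label{v}
v-2Pw=(x-2w)^+\ge0.
\end{equation}

We claim that $U\cup\{v\}$ is lacunary. Take a finite subset of $U\setminus\{v\}$,
with sum $s$ and supremum $m$, so that $s\le2m\le2w$. By \eqref{v} we have
$Ps\le2Pw\le v$. Since $Pv=v$, it follows that
\begin{align*}
P(s+v)&=Ps+v\le2v\le2P(m\vee v),\\
(I-P)(s+v)&=(I-P)s\le2(I-P)(m\vee v).
\end{align*}
Adding these gives $s+v\le2(m\vee v)$, which proves the claim.

By maximality $v\in U$. Hence $v\le w$, and so $v=Pv\le Pw\le 2Pw$. Now \eqref{v}
forces $(x-2w)^+=0$, that is, $x\le2w$.
\end{proof}

\begin{remark}
The lemma fails if ``lacunary'' is replaced by ``disjoint'': every disjoint subset
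of $D=[0,\infty)\subseteq\mathbb R$ is bounded. Accordingly, the reduction to
disjoint sets in \cite{AW} has to exclude, by a separate argument involving the
norm, directed sets which are unbounded in the universal completion. For lacunary
sets no such distinction arises.
\end{remark}

\section{Regularity of operators on L-spaces}

Given a nonempty set $U$, let $\mu_U$ be the product measure on $\{-1,1\}^U$ whose
factors give mass $\frac12$ to each point. Write $r_u$ for the coordinate function
indexed by $u\in U$, and $\one$ for the constant function with value one. The
functions which depend on finitely many coordinates form a subspace $E_0$ of the
L-space $L_1(\mu_U)$. This subspace is dense, because the sets which depend on
finitely many coordinates form an algebra generating the product $\sigma$-algebra.

\begin{lemma}\label{operator}
Let $F$ be a Banach lattice, and let $U$ be a nonempty subset of $F_+$ with
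$\|\sum_{u\in\sigma}u\|\le M$ for all finite $\sigma\subseteq U$. Then there is a
continuous operator $T\colon L_1(\mu_U)\to F$ such that $Tr_u=u$ for all $u\in U$.
If $R$ is any operator with $R\ge\pm T$, then $R\one$ is an upper bound for $U$.
\end{lemma}

\begin{proof}
For $f\in E_0$ put
\[
Tf=\sum_{u\in U}\Bigl(\int fr_u\,d\mu_U\Bigr)u.
\]
If $f$ depends only on the coordinates in the finite set $\sigma$, then by
independence the terms with $u\notin\sigma$ vanish. Thus $T$ is a well defined
linear map on $E_0$, and
\begin{equation}\label{T}
|Tf|\le\|f\|_1\sum_{u\in\sigma}u.
\end{equation}
Hence $\|Tf\|\le M\|f\|_1$, and $T$ extends continuously to $L_1(\mu_U)$. The
functions $r_u$ are orthonormal, so $Tr_u=u$. Finally, if $R\ge\pm T$, then
\[
u=T(r_u^+)-T(r_u^-)\le R(r_u^+)+R(r_u^-)=R\one. \qedhere
\]
\end{proof}

\begin{theorem}[Abramovich and Wickstead]\label{main}
Let $F$ be a Dedekind complete Banach lattice. Then the two statements below are
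equivalent.
\begin{itemize}
\item[\rm(a)] The norm of $F$ is a Levi norm.
\item[\rm(b)] $\cL(E,F)=\cL^r(E,F)$ whenever $E$ is an L-space.
\end{itemize}
\end{theorem}

\begin{proof}
(b)$\Rightarrow$(a). Let $A\subseteq F_+$ be nonempty and upward directed, with
$\|a\|\le K$ for all $a\in A$. Apply Lemma~\ref{select} to
$D=\bigcup_{a\in A}[0,a]$ to obtain a lacunary set $U$. Since $A$ is directed, each
finite $\sigma\subseteq U$ lies below a single $a\in A$. Then
$0\le\sum_{u\in\sigma}u\le2a$, so this sum has norm at most $2K$.

Let $T$ be the operator of Lemma~\ref{operator}. By (b) we can write $T=T_1-T_2$
with $T_1,T_2\ge0$. As $T_1+T_2\ge\pm T$, the element $w=(T_1+T_2)\one$ is an upper
bound for $U$. By the choice of $U$, the element $2w$ is an upper bound for $A$.
Since $F$ is Dedekind complete, $\sup A$ exists.

(a)$\Rightarrow$(b). This is Theorem~\ref{KV}, and we recall the classical argument
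for completeness. Let $T\in\cL(E,F)$ and $x\in E_+$. Consider all sums
$\sum_{k=1}^n|Tx_k|$ in which $x_k\ge0$ and $\sum_{k=1}^nx_k=x$. As $E$ is an
L-space, they have norm at most $\|T\|\,\|x\|$. They form an upward directed set,
since any two decompositions of $x$ have a common refinement by the Riesz
decomposition property, and refining does not decrease the sum. By (a) they have a
supremum $z$. For $0\le y\le x$ we get $|Ty|\le|Ty|+|T(x-y)|\le z$. So $T$ is order
bounded, and it is regular by the Riesz--Kantorovich theorem.
\end{proof}

\section{Lattices of operators on L-spaces}

Lemma~\ref{operator} also gives a quick proof of \cite[Theorem 3.6]{AW}. For this,
and only for this, we use a theorem of Veksler and Gejler \cite{VG}: \emph{if every
nonempty order bounded disjoint subset of the positive cone of a uniformly complete
Archimedean vector lattice has a supremum, then the lattice is Dedekind complete.}
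It applies to every Banach lattice.

\begin{theorem}[Abramovich and Wickstead]\label{DC}
Let $F$ be any Banach lattice. Then the three statements below are equivalent.
\begin{itemize}
\item[\rm(a)] $F$ is Dedekind complete.
\item[\rm(b)] $\cL^r(E,F)$ is a Dedekind complete vector lattice whenever $E$ is a
Banach lattice.
\item[\rm(c)] $\cL^r(E,F)$ is a vector lattice whenever $E$ is an L-space.
\end{itemize}
\end{theorem}

\begin{proof}
The Riesz--Kantorovich theorem gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c)
is trivial. Assume (c), and let $U\subseteq F_+$ be nonempty, disjoint and order
bounded. Its finite sums are finite suprema, so they lie below every upper bound
$w$ for $U$. In particular they are norm bounded. Let $T$ be the operator
constructed in Lemma~\ref{operator}.

For any such $w$, inequality \eqref{T} gives $|Tf|\le\|f\|_1w$ on $E_0$, and hence
on $L_1(\mu_U)$ by continuity. Therefore $\pm T\le R_w$, where
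$R_wf=(\int f\,d\mu_U)\,w$. It follows that $T$ is regular, that $|T|$ exists by
(c), and that $|T|\one\le R_w\one=w$. By Lemma~\ref{operator}, $|T|\one$ is itself
an upper bound for $U$. Thus $\sup U=|T|\one$, and the theorem of Veksler and Gejler
yields (a).
\end{proof}

The two theorems together recover \cite[Corollary 3.7]{AW}.

\begin{corollary}
A Banach lattice $F$ has a Levi norm if and only if $\cL(E,F)$ is a vector lattice
for every L-space $E$.
\end{corollary}

\begin{proof}
The space $\cL(E,F)$ is a vector lattice exactly when $(\star)$ holds and
$\cL^r(E,F)$ is a vector lattice. By Theorems~\ref{DC} and~\ref{main}, this happens
for all L-spaces $E$ exactly when $F$ is Dedekind complete and has a Levi norm. The
second of these properties implies the first.
\end{proof}

\end{document}
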